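# Matrix units of polynomial growth and homological invariants of locally convex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a split exact functor on locally convex algebras is diffotopy invariant and satisfies Bott periodicity and the Thom isomorphism as soon as it is stable under some algebra with matrix units of polynomial growth. This covers every Schatten ideal, including the trace class, and every Banach completion of the algebra $\mathcal K$ of rapidly decreasing matrices. For weighted matrix algebras we prove that the growth condition is also necessary. In particular, the conclusions fail for $\mathcal K$ itself, and $K_0(\,\cdot\otimes\mathcal K)$ is not diffotopy invariant.

## 1 Introduction

This article asks how much stability a split exact functor on locally convex algebras needs in order to be homotopy invariant and periodic.

For separable $C^*$-algebras the answer is due to Higson [H1, H2]. A split exact functor which is stable under the compact operators is homotopy invariant and factors through $KK$. It therefore inherits Bott periodicity and the Thom isomorphism.

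Locally convex algebras admit many stabilisations, among them $\mathcal K\subset\mathcal L^1\subset\mathcal L^p$, and the known results depend on the choice. Cuntz and Thom [CuT, Theorem 4.2.1] prove diffotopy invariance for harmonic ideals, such as $\mathcal L^p$ with $p>1$. Cortiñas and Thom [CoT] reach all Fréchet ideals, and so $\mathcal L^1$, but only for nilinvariant functors. Grensing [G] proves Bott periodicity and the Thom isomorphism for split exact $\mathcal L^p$-stable functors. His proof uses a Dirac element with values in $\mathcal L^p$, where $p=2(n+1)$ in dimension $n$. Sharper estimates for this element cannot reach $p\le2$, since already for $n=2$ its commutators are not Hilbert–Schmidt. For $\mathcal K$, periodicity is known for diffotopy invariant *half exact* functors [Cu]. Datta and Mukherjee [DM, Introduction] point out that no version of Higson's theorem is available for $\mathcal K$, and that it is unclear even whether $K_0(\,\cdot\otimes\mathcal K)$ is diffotopy invariant.

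We remove these restrictions and locate the exact boundary. Let $J$ be a locally convex algebra with matrix units $e_{ij}$ such that $\{(ij)^{-r}e_{ij}\}$ is bounded for some $r$. Then *every split exact $J$-stable functor is diffotopy invariant and satisfies Bott periodicity and the Thom isomorphism in all even ranks* (Theorems 12, 13 and 14). Moreover, for split exact functors, $\mathcal L^p$-stability does not depend on $p\in[1,\infty)$ (Corollary 8).

The main new ingredient is Theorem 7. It says that a split exact, $M_2$-stable functor inverts an inclusion $I_0\subset I$ whenever $I^2\subset I_0$ and $I$ is spanned by commutators with multipliers modulo $I_0$. This lets us improve the summability of a cycle as often as we wish. For $kk$, the corresponding comparison of Schatten ideals is proved in [CuT, §2.3] using the boundary maps of non-split extensions, which are not available here.

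In the other direction, we show that polynomial growth is necessary for algebras of matrices defined by nondecreasing weights (Theorem 15). The obstruction is a Fredholm determinant. It also answers the question of Datta and Mukherjee in the negative (Corollary 19).

Several ingredients are adapted from earlier work. That $\mathcal L^p$ is spanned by commutators for $p>1$ goes back to Pearcy and Topping [PT]. The proof of Theorem 12 is a dyadic variant of the arguments of [H2] and [CuT]. The rotation trick is Atiyah's [A] and is also used in [G], and the passage to a complementary bundle is classical. The growth argument in Lemma 16 is modelled on the usual proof of Lidskii's theorem [S].

## 2 Preliminaries

A locally convex algebra is a complete locally convex space over $\mathbb C$ with a jointly continuous associative multiplication. Homomorphisms between such algebras are continuous, $\otimes$ is the completed projective tensor product, and $A^+$ is the unitisation. We write $\mathbb N=\{1,2,\dots\}$, and $E_{ij}$ for the matrix units of $M_2$. The algebra $\mathcal Z$ consists of the smooth functions on $[0,1]$ whose derivatives vanish at both endpoints.

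A *multiplier* of $A$ is an element $d$ of a unital algebra containing $A$ as an ideal, such that left and right multiplication by $d$ are continuous on $A$. For $y\in A$ we put
$$N_d(y)=\binom d1\,y\,\begin{pmatrix}1&-d\end{pmatrix}=\begin{pmatrix}dy&-dyd\\ y&-yd\end{pmatrix}.$$
Then $N_d(y)N_d(y')=0$ for all $y,y'$, and
$$[d,y]E_{11}=N_d(y)-N_1(yd)+(dyd-yd)E_{12}+(yd-y)E_{21}.\tag{1}$$

**Definition 1.** Elements $e_{ij}$, $i,j\in\mathbb N$, of a locally convex algebra $J$ are *matrix units* if $e_{ij}e_{kl}=\delta_{jk}e_{il}$. They have *polynomial growth* if $\{(ij)^{-r}e_{ij}\}$ is bounded in $J$ for some $r\geq0$.

**Example 2.** The standard matrix units of $\mathcal L^p$ are bounded.

Let $\mathcal W$ be a nonempty set of nondecreasing sequences $w:\mathbb N\to[1,\infty)$. Denote by $\mathcal K_{\mathcal W}$ the locally convex algebra of matrices $x$ with
$$\|x\|_w=\sum_{i,j}|x_{ij}|w_iw_j<\infty\quad\text{for all }w\in\mathcal W.$$
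Its matrix units have polynomial growth if and only if
$$\text{there is an $r$ such that } w_n=O(n^r)\text{ for every }w\in\mathcal W.\tag{P}$$
The weights $w_n=n^k$, $k\in\mathbb N$, give $\mathcal K$, which does not satisfy (P). However, a homomorphism from $\mathcal K$ to a Banach algebra is bounded for one of these norms. It therefore yields matrix units of polynomial growth.

We will use the density theorem [C, Chapter III, Appendix C] in the following form. Let $B$ be a Fréchet algebra with submultiplicative seminorms, continuously and densely embedded in a $C^*$-algebra. If $B^+$ is inverse closed in the unitisation of that $C^*$-algebra, the inclusion induces an isomorphism on $K_0$.

## 3 Functors and quasihomomorphisms

All functors go from locally convex algebras to abelian groups. For $J$ with matrix units, let $\theta:A\to A\otimes J$ be the map $a\mapsto a\otimes e_{11}$.

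**Definition 3.** A functor $H$ is called

- *split exact* if it takes extensions with a continuous multiplicative section to short exact sequences;
- *$M_2$-stable* if it inverts $\iota:A\to M_2(A)$, $a\mapsto aE_{11}$, for all $A$;
- *$J$-stable* if it inverts $\theta$ for all $A$;
- *weakly $J$-stable* if it is $M_2$-stable and $H(\theta)$ has a left inverse which is natural in $A$;
- *diffotopy invariant* if the two endpoint evaluations $A\otimes\mathcal Z\to A$ induce the same map for all $A$.

If $H$ is split exact or $M_2$-stable, then so is $H^A:=H(A\otimes\,\cdot\,)$. We often write $f_*$ for $H(f)$.

**Proposition 4.** *Let $H$ be split exact.*

1. *$H$ preserves finite products, and $(f+g)_*=f_*+g_*$ for orthogonal homomorphisms $f,g$.*
2. *If $H$ is $M_2$-stable and $u,v$ are multipliers of $A$ with $vu=1$, then $a\mapsto uav$ induces the identity.*
3. *If $H$ is $M_2$-stable and $N$ has zero multiplication, then $H(N)=0$.*
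4. *If $H$ is $J$-stable, it is weakly $J$-stable.*

*Proof.* (1) A product is a split extension, and $f+g$ factors through the diagonal $A\to A\times A$.

(2) Both corner embeddings $A\to M_2(A)$ induce isomorphisms. The endomorphism $x\mapsto(u\oplus1)x(v\oplus1)$ fixes the second corner, so it induces the identity. On the first corner it is the given map.

(3) View $N$ as the upper right corner of $\left(\begin{smallmatrix}\mathbb C&N\\0&\mathbb C\end{smallmatrix}\right)$. Conjugation by $\operatorname{diag}(2,1)$ is the map $x\mapsto2x$, which induces $1$ by (2). It is also the sum of the orthogonal homomorphisms $\mathrm{id}$ and $\mathrm{id}$, so it induces $2$ by (1).

(4) We must show $M_2$-stability. The map $a\mapsto a\otimes e_{22}$ differs from $\theta$ by an automorphism, so $H$ inverts it. For an invertible multiplier $u$ of $A$, conjugation by $u\otimes e_{11}+1\otimes(1-e_{11})$ shows as in (2) that $(\operatorname{Ad}u)_*=1$.

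The map $M_2\to J$, $E_{ij}\mapsto e_{ij}$, gives a natural left inverse $r_A:H(A\otimes M_2)\to H(A)$ of $\iota_*$. By naturality, $\iota_*r_A=r_{A\otimes M_2}\circ(\iota\otimes\mathrm{id}_{M_2})_*$. Now $\iota\otimes\mathrm{id}_{M_2}$ differs from the corner embedding of $A\otimes M_2$ by the flip of $M_2\otimes M_2$, which is inner. Hence $\iota_*r_A=1$. ∎

We use quasihomomorphisms as in [G]. A quasihomomorphism $(\alpha,\bar\alpha)$ from $A$ to $B$ is a pair of algebra maps from $A$ to an algebra $\hat B\supset B$ such that $\alpha(a)-\bar\alpha(a)$, $\alpha(a)b$ and $b\alpha(a)$ are continuous $B$-valued functions. The algebra
$$D=\{(a,x)\in A\times\hat B: x-\alpha(a)\in B\},$$
topologised as $A\times B$, is an extension of $A$ by $B$ with sections $(\mathrm{id},\alpha)$ and $(\mathrm{id},\bar\alpha)$. For split exact $H$, the difference of the two induced maps defines $H(\alpha,\bar\alpha):H(A)\to H(B)$.

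**Proposition 5.** *The map $H(\alpha,\bar\alpha)$ has the following properties.*

1. *It is natural in $H$. It is compatible with precomposition by homomorphisms, and with postcomposition by algebra maps $\hat B\to\hat C$ which restrict to homomorphisms $B\to C$ and yield a quasihomomorphism.*
2. *It equals $\alpha_*-\bar\alpha_*$ if $\alpha,\bar\alpha$ are homomorphisms into $B$.*
3. *$H(\alpha,\beta)+H(\beta,\gamma)=H(\alpha,\gamma)$.*
4. *It is additive for orthogonal sums of quasihomomorphisms.*

*Proof.* In (1), the homomorphisms in question induce morphisms of extensions which respect both sections. In (2), $D=A\times B$. In (3), all three sections take values in the same algebra $D$. For (4), factor the sum through the diagonal $A\to A\times A$ and apply (1). ∎

We also need the action of $K$-theory constructed in [G]. For split exact, $M_2$-stable $H$ there is a product
$$H(A)\times K_0(B)\to H(A\otimes B),$$
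in which an idempotent $p$ acts through $a\mapsto a\otimes p$. It is biadditive, unital, associative for the exterior product in $K_0$, and natural in $A$, $B$ and $H$.

## 4 Square-zero quotients and split exact functors

Let $j:I_0\to I$ be an injective homomorphism of locally convex algebras. We say that $I$ is *square-zero modulo $I_0$* if the multiplication of $I$ is a continuous map $I\times I\to I_0$. We do not require $I_0$ to be closed.

In this situation
$$P_n=\{(x_0,\dots,x_n)\in I^{n+1}:x_0-x_1-\dots-x_n\in I_0\}$$
is a subalgebra of $I^{n+1}$. It is a locally convex algebra when identified with $I_0\times I^n$ through $(x_0-\sum_{i\geq1}x_i,x_1,\dots,x_n)$. Let $\kappa:I_0\to P_n$ be the inclusion of the zeroth coordinate, and let $\mathrm{pr}_i:P_n\to I$ be the projections.

**Lemma 6.** *For split exact $H$ there is a map $\partial:H(P_n)\to H(I_0)$ with*
$$\partial\kappa_*=1,\qquad j_*\partial=\mathrm{pr}_{0*}-\sum_{i=1}^n\mathrm{pr}_{i*}.$$

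*Proof.* Let $\sigma_i:I\to P_n$ place $x$ in the coordinates $0$ and $i$, and $0$ elsewhere. The extension $0\to P_{n-1}\to P_n\to I\to0$ given by $\mathrm{pr}_n$ is split by $\sigma_n$, and $P_0=I_0$. By induction, $\kappa,\sigma_1,\dots,\sigma_n$ induce an isomorphism $H(I_0)\oplus H(I)^n\cong H(P_n)$. Let $\partial$ be the projection onto the first summand. Both sides of the second formula equal $j_*$ on this summand and vanish on the others. ∎

**Theorem 7.** *Let $I$ be square-zero modulo $I_0$. Suppose there are multipliers $d_1,\dots,d_m$ of $I$ and continuous linear maps $\psi_k:I\to I$ such that*
$$x\mapsto x-\sum_k[d_k,\psi_k(x)]$$
*is a continuous map $I\to I_0$. Then $j_*:H(I_0)\to H(I)$ is an isomorphism for every split exact, $M_2$-stable functor $H$.*

*Proof.* Let $I^\circ$ be the space $I$ with zero multiplication, and put
$$L=\{(x,\omega)\in I\times I^\circ:x-\omega\in I_0\}.$$
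This is a locally convex algebra in the coordinates $(x-\omega,\omega)\in I_0\times I$. We have homomorphisms
$$\pi:L\to I,\quad(x,\omega)\mapsto x,\qquad\qquad \epsilon:I_0\to L,\quad y\mapsto(y,0).$$

We first construct $s:H(I)\to H(L)$ with
$$\pi_*s=1,\qquad sj_*=\epsilon_*.\tag2$$
Embed $L$ in $I\times M_2(I)$ by $(x,\omega)\mapsto(x,\omega E_{12})$. Define algebra maps on $I$ by
$$\alpha(a)=(a,\,aE_{11}+aE_{12}),\qquad\bar\alpha(a)=(0,\,aE_{11}).$$
In the notation of $L$ we have
$$\alpha(a)-\bar\alpha(a)=(a,a),\qquad\alpha(a)(x,\omega)=(ax,a\omega),\qquad(x,\omega)\alpha(a)=(xa,0).$$
These expressions are continuous and $L$-valued, so $(\alpha,\bar\alpha)$ is a quasihomomorphism. Put $s=H(\alpha,\bar\alpha)$. Projection to the first factor turns $(\alpha,\bar\alpha)$ into $(\mathrm{id},0)$, whence $\pi_*s=1$.

The same construction for the inclusion $I_0\subset I_0$ gives $L_0=I_0\times I_0^\circ$ and maps $\pi_0,\epsilon_0,s_0$. By Proposition 4(1) and (3), $\pi_{0*}$ is invertible with inverse $\epsilon_{0*}$. Hence $s_0=\epsilon_{0*}$. Composing with $L_0\to L$ and using Proposition 5(1) gives $sj_*=\epsilon_*$.

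Next we construct $t:H(L)\to H(I_0)$ with
$$j_*t=\pi_*,\qquad t\epsilon_*=1.\tag3$$
Apply (1) to each $[d_k,\psi_k(\omega)]$. Each of the four terms on the right of (1), as a function of $\omega$, is a continuous linear map whose image has zero multiplication. We obtain $n=4m$ homomorphisms $\varphi_i:I^\circ\to M_2(I)$ such that $\omega\mapsto\omega E_{11}-\sum_i\varphi_i(\omega)$ is continuous with values in $M_2(I_0)$.

Form $P_n$ and $\partial$ for $M_2(I_0)\subset M_2(I)$. Then
$$\rho(x,\omega)=(xE_{11},\varphi_1(\omega),\dots,\varphi_n(\omega))$$
is a homomorphism $L\to P_n$. Put $t=\iota_*^{-1}\partial\rho_*$. For $i\geq1$, the map $\mathrm{pr}_i\rho$ factors through $I^\circ$ and therefore induces zero. Lemma 6 now gives $j_*t=\pi_*$. Since $\rho\epsilon=\kappa\iota$, it also gives $t\epsilon_*=1$.

By (2) and (3), $ts$ is a two-sided inverse of $j_*$. ∎

### 4.1 Example: The Schatten ideals

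On $\ell^2(\mathbb N)$, with basis $(\delta_n)$, define isometries by $S_0\delta_n=\delta_{2n}$ and $S_1\delta_n=\delta_{2n+1}$. Their ranges are orthogonal, and $S_0S_0^*+S_1S_1^*=1-e_{11}$. Put
$$\Phi(y)=\tfrac12\sum_iS_iyS_i^*,\qquad\Phi'(y)=\sum_iS_i^*yS_i.$$
Then
$$y-\Phi(y)=\tfrac12\sum_i[S_i^*,S_iy],\qquad y-\Phi'(y)=e_{11}y+\sum_i[S_i,S_i^*y].\tag4$$

**Corollary 8.** *Let $H$ be split exact and $M_2$-stable, and let $1\le p\le q<\infty$. Then $H(A\otimes\mathcal L^p)\to H(A\otimes\mathcal L^q)$ is an isomorphism for all $A$. Consequently, a split exact functor which is $\mathcal L^p$-stable for one $p\in[1,\infty)$ is so for all of them.*

*Proof.* We may assume $p<q\le2p$. By Hölder's inequality, $\mathcal L^q$ is square-zero modulo $\mathcal L^p$. On $\mathcal L^q$ the operator $\Phi$ has norm $2^{1/q-1}<1$. By (4), Theorem 7 applies to $H^A$, with $d_i=S_i^*$ and $\psi_i(x)=\frac12S_i(1-\Phi)^{-1}x$. The last claim follows using Proposition 4(4). ∎

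### 4.2 Example: Operators of negative order

Let $\Lambda\delta_n=2^{\lfloor\log_2n\rfloor}\delta_n$, so that $\Lambda S_i=2S_i\Lambda$. For $s\geq0$, let $\Psi^{-s}$ be the space of matrices $x$ with
$$\|x\|_{s,t}=\|\Lambda^{t+s}x\Lambda^{-t}\|<\infty\quad\text{for all }t\in\mathbb R.$$
These norms are submultiplicative. By interpolation, integer $t$ suffice to define the topology, so $\Psi^{-s}$ is a Fréchet algebra. Multiplication is a continuous map $\Psi^{-s}\times\Psi^{-s'}\to\Psi^{-s-s'}$. The algebra $\Psi^0$ contains $S_i$, $S_i^*$ and all bounded diagonal matrices.

**Proposition 9.** *For $0<s\le s'$, every split exact, $M_2$-stable functor inverts the inclusion $\Psi^{-s'}\subset\Psi^{-s}$.*

*Proof.* Suppose first that $s'\le2s$, so that $\Psi^{-s}$ is square-zero modulo $\Psi^{-s'}$. From $\Lambda S_i=2S_i\Lambda$ we get
$$\|\Phi(y)\|_{s,t}\le2^{s-1}\|y\|_{s,t},\qquad\|\Phi'(y)\|_{s,t}\le2^{1-s}\|y\|_{s,t}.$$
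If $s<1$, then $1-\Phi$ is invertible, and Theorem 7 applies by the first identity in (4).

If $s>1$, then $1-\Phi'$ is invertible, and we use the second identity. The remainder $e_{11}(1-\Phi')^{-1}x$ is a continuous $\Psi^{-s'}$-valued function of $x$, because $\|e_{11}y\|_{s',t}\le\|y\|_{s,t}$.

For $s=1$ and $s'\le3/2$, compare both algebras with $\Psi^{-3/4}$. The general case follows by composition. ∎

**Lemma 10.** *Let $J$ have matrix units of polynomial growth, and let $H$ be split exact and weakly $J$-stable. Then $H$ is weakly $\Psi^{-s}$-stable for every $s>0$.*

*Proof.* By Proposition 9 applied to $H^A$, we may assume $s>2r+2$, with $r$ as in Definition 1. For $x\in\Psi^{-s}$ we have
$$|x_{ij}|\le2^s(ij)^{-s/2}\|x\|_{s,-s/2}.$$
Hence $\gamma(x)=\sum x_{ij}e_{ij}$ converges absolutely in $J$ and defines a homomorphism $\Psi^{-s}\to J$ preserving $e_{11}$. Compose $H^A(\gamma)$ with the given left inverse. ∎

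**Lemma 11.** *For $s>0$, the inclusion of $\Psi^{-s}$ into the compact operators induces an isomorphism $K_0(\Psi^{-s})\cong\mathbb Z[e_{11}]$.*

*Proof.* Let $x\in\Psi^{-s}$, and suppose $1+x$ is invertible on $\ell^2$. On each Hilbert space $\mathcal H^t$ with norm $\|\Lambda^t\cdot\|$, the operator $x$ is compact. A vector in the kernel of $1+x$ satisfies $v=(-x)^kv$ for all $k$, so it lies in $\ell^2$ and vanishes. Thus $1+x$ is invertible on every $\mathcal H^t$. Therefore $(1+x)^{-1}\in\Psi^0$ and $(1+x)^{-1}-1=-x(1+x)^{-1}\in\Psi^{-s}$. The density theorem applies. ∎

## 5 Theorems for weakly stable functors

Throughout this section, **$J$ has matrix units of polynomial growth and $H$ is split exact and weakly $J$-stable**. By Proposition 4(4), this includes all split exact $J$-stable functors.

### 5.1 Diffotopy invariance

**Theorem 12.** *$H$ is diffotopy invariant.*

*Proof.* For $n=2^k+i$ with $0\le i<2^k$, let $l_n$, $m_n$, $r_n$ be the left endpoint, midpoint and right endpoint of $[i2^{-k},(i+1)2^{-k}]$. The two halves of this interval have the indices $2n$ and $2n+1$.

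Define $\lambda,\mu,\rho:\mathcal Z\to\Psi^0$ by sending $f$ to the diagonal matrices with entries $f(l_n)$, $f(m_n)$ and $f(r_n)$, respectively. The entries of their differences are bounded by $2^{-k}\|f'\|_\infty$. Any two of them therefore form a quasihomomorphism from $\mathcal Z$ to $\Psi^{-1}$. We have orthogonal decompositions
$$\lambda=\mathrm{ev}_0\,e_{11}+S_0\lambda S_0^*+S_1\mu S_1^*,\qquad\rho=\mathrm{ev}_1\,e_{11}+S_0\mu S_0^*+S_1\rho S_1^*.$$
For $G=H^A$, Propositions 4(2) and 5 give
$$\begin{aligned}G(\lambda,\rho)&=G(\theta)\big(G(\mathrm{ev}_0)-G(\mathrm{ev}_1)\big)+G(\lambda,\mu)+G(\mu,\rho)\\&=G(\theta)\big(G(\mathrm{ev}_0)-G(\mathrm{ev}_1)\big)+G(\lambda,\rho).\end{aligned}$$
Since $G(\theta)$ is injective by Lemma 10, $G(\mathrm{ev}_0)=G(\mathrm{ev}_1)$. ∎

### 5.2 Bott periodicity

Write $\mathcal S=\mathcal S(\mathbb R^2)$, and let $b$ be the Bott generator of $K_0(\mathcal S)\cong\mathbb Z$.

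**Theorem 13.** *For every $A$, multiplication by $b$ is an isomorphism $\beta_A:H(A)\to H(A\otimes\mathcal S)$. Hence $H(A)\cong H(A\otimes\mathcal S(\mathbb R^n))$ for all even $n$.*

*Proof.* Enumerate $\mathbb Z^2$ in order of nondecreasing length. This identifies $L^2(\mathbb T^2)=\ell^2(\mathbb Z^2)$ with $\ell^2(\mathbb N)$, and $\Lambda$ becomes comparable to $\langle\xi\rangle^2=1+|\xi|^2$. Let $M(f)$ be multiplication by $f\in C^\infty(\mathbb T^2)$. Let $U$ be the diagonal unitary with entries $U(\xi)=(\xi_1+i\xi_2)/|\xi|$ and $U(0)=1$.

The matrices of $M(f)$ and $M(f)-U^*M(f)U$ have entries
$$\hat f(\xi-\eta)\qquad\text{and}\qquad\hat f(\xi-\eta)\big(1-\overline{U(\xi)}U(\eta)\big).$$
We have
$$|U(\xi)-U(\eta)|\le C\langle\xi-\eta\rangle\langle\xi\rangle^{-1},\qquad\langle\xi\rangle^t\langle\eta\rangle^{-t}\le2^{|t|/2}\langle\xi-\eta\rangle^{|t|}.$$
By Schur's test, the two operators depend continuously on $f$ in $\Psi^0$ and $\Psi^{-1/2}$, respectively. Thus $(M,U^*MU)$ is a quasihomomorphism from $C^\infty(\mathbb T^2)$ to $\Psi^{-1/2}$.

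By Lemma 11, the induced map on $K_0$ is, up to sign, the index pairing with $U$. Since $U$ is the phase of $\bar\partial$ up to a constant and a rank one operator, the Riemann–Roch theorem shows that this pairing sends a vector bundle to its degree, up to sign.

Identify $\mathcal S$ with the smooth functions on the torus which vanish to infinite order on the boundary of the fundamental square. Then $b$ maps to a class of degree $\pm1$. After interchanging the two maps if necessary, we obtain a quasihomomorphism $(\alpha,\bar\alpha)$ from $\mathcal S$ to $\Psi^{-1/2}$ with $K_0(\alpha,\bar\alpha)(b)=[e_{11}]$.

For $y\in H(A)$, the map $x\mapsto y\cdot x$ is a natural transformation $K_0\to H^A$. By Proposition 5(1),
$$H^A(\alpha,\bar\alpha)(y\cdot b)=y\cdot[e_{11}]=\theta_*y.$$
Lemma 10 therefore provides a natural left inverse $r_A:H(A\otimes\mathcal S)\to H(A)$ of $\beta_A$.

The natural transformation $r$ commutes with the action of $b$, so
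$$\beta_Ar_A=r_{A\otimes\mathcal S}\circ(\mathrm{id}_A\otimes\sigma)_*\circ\beta_{A\otimes\mathcal S},$$
where $\sigma$ is the flip of $\mathcal S\otimes\mathcal S=\mathcal S(\mathbb R^4)$. The flip comes from an element of $SO(4)$ and is thus diffotopic to the identity. By Theorem 12, $\beta_Ar_A=1$. ∎

### 5.3 The Thom isomorphism

Let $X$ be a closed manifold. Consider pairs $(V,\mathcal M)$ consisting of a smooth Euclidean bundle of even rank and a smooth bundle of complex matrix algebras over $X$. Let $\mathcal S(V,\mathcal M)$ be the algebra of smooth sections of the pullback of $\mathcal M$ to $V$ which are Schwartz along the fibres. By the density theorem it has the same $K_0$ as $C_0(V,\mathcal M)$.

A *Thom class* is an element of $K_0(\mathcal S(V,\mathcal M))$ which restricts to a generator on every fibre. Clifford multiplication gives a Thom class in two classical cases [K]:

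- for $(V,\mathbb C)$ when $V$ is spin$^c$, using the half-spinor bundles;
- for $(V,\operatorname{Cl}V)$ when $V$ is oriented, using the eigenbundles of left multiplication by the volume element. Here $\operatorname{Cl}V$ is the ungraded complex Clifford bundle.

**Theorem 14.** *If $V$ is oriented of even rank, then for every $A$ multiplication by a Thom class gives an isomorphism*
$$H(A\otimes C^\infty(X))\cong H(A\otimes\mathcal S(V,\operatorname{Cl}V)).$$
*If $V$ is spin$^c$, the same holds with $\mathcal S(V)=\mathcal S(V,\mathbb C)$ on the right.*

*Proof.* Let $\lambda$ be a Thom class for $(V,\mathcal M)$, and let $(W,\mathcal N)$ be any pair. Multiplication by $\lambda$, followed by restriction from $W\times V$ to $W\oplus V$, defines
$$t_\lambda:H(A\otimes\mathcal S(W,\mathcal N))\to H(A\otimes\mathcal S(W\oplus V,\mathcal N\otimes\mathcal M)).$$
The product $\lambda\lambda'$ of two Thom classes, formed in the same way, is a Thom class. Associativity of the action gives $t_{\lambda'}t_\lambda=t_{\lambda\lambda'}$.

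Suppose that $(V,\mathcal M)$ is the trivial pair with fibres $\mathbb R^{2k}$ and $M_l$. By Bott periodicity in $K$-theory, $\lambda$ is the product of a class $u\in K^0(X)$ with $b^k$ and a rank one idempotent. The class $u$ has rank $\pm1$ at every point. It is therefore a unit, since classes of rank zero are nilpotent. Thus $t_\lambda$ is the composite of the invertible action of $u$, of $k$ Bott maps, and of a matrix stabilisation. By Theorem 13, it is invertible for every $(W,\mathcal N)$.

In general, choose $V'$ such that $V\oplus V'$ is trivial of even rank. If $V$ is spin$^c$, so is $V'$. If $V$ is oriented, so is $V'$, and $\operatorname{Cl}V\otimes\operatorname{Cl}V'\cong\operatorname{Cl}(V\oplus V')$ is trivial. In either case there is a Thom class $\lambda'$ over $V'$ such that $\lambda\lambda'$ and $\lambda'\lambda$ belong to trivial pairs.

Starting from $H(A\otimes C^\infty(X))$, apply $t_\lambda$, $t_{\lambda'}$ and $t_\lambda$ in succession. Both composites of two consecutive maps are invertible. Hence all three maps are invertible. ∎

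## 6 Determinants and weighted matrix algebras

**Theorem 15.** *For $J=\mathcal K_{\mathcal W}$ as in Example 2, the following are equivalent.*

1. *Condition (P) holds.*
2. *Every split exact $J$-stable functor is diffotopy invariant.*
3. *Every split exact, diffotopy invariant, $J$-stable functor satisfies $H(\mathbb C)\cong H(\mathcal S(\mathbb R^2))$.*

By Theorems 12 and 13, (1) implies (2) and (3). For the rest of this section we assume that **(P) fails**. We construct counterexamples to (2) and (3) in Propositions 17 and 18.

Put $J_m=J^{\otimes m}$, with $J_0=\mathbb C$, and let $\operatorname{Tr}_m$ be the product trace on $J_m$. Call a continuous linear functional $\tau$ on $A$ *rigid* if
$$\tau(\operatorname{tr}g'(0))=0$$
for all $k$ and all $g\in1+zM_k(A)[z]$ which are invertible in $M_k(A^+)[z]$.

Rigid functionals pull back under homomorphisms. Taking $g=1+zN_d(y)$ shows that they vanish on $[d,y]$ for every multiplier $d$ and every $y\in A$. In particular, they are traces.

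**Lemma 16.** *$\operatorname{Tr}_m$ is rigid for every $m$.*

*Proof.* The case $m=0$ follows from $m=1$ by pullback, so let $m\geq1$. The algebra $J_m$ acts on $\ell^2(\mathbb N^m)$ by trace class operators, and $\operatorname{Tr}_m$ is the operator trace. For every $w\in\mathcal W$, the matrices of these operators satisfy
$$\sum|x_{\mu\nu}|w_\mu w_\nu<\infty,\qquad\text{where }w_\mu=w_{\mu_1}\cdots w_{\mu_m}.$$

Let $g=1+x(z)$ be as above, of size $k$ and degree $d$. The Fredholm determinant $\det g(z)$ is entire and has no zeros. So $\det g=e^h$ with $h$ entire, $h(0)=0$ and $h'(0)=\operatorname{Tr}_m(\operatorname{tr}g'(0))$.

Since (P) fails, there is a $w\in\mathcal W$ with $w_n\geq n^{d(m+1)}$ for infinitely many $n$. Let $Q_n$ be the projection onto the indices in $\{1,\dots,n\}^m$. Its rank on $\ell^2(\mathbb N^m)^k$ is $kn^m$. For $|z|=R\geq1$ we have
$$\|x(z)\|\le CR^d,\qquad\|(1-Q_n)x(z)\|_1\le CR^d/w_n,$$
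with $C$ independent of $n$ and $R$.

The singular values $s_i$ of $x(z)$ with $i>kn^m$ therefore have sum at most $CR^d/w_n$. The inequality $|\det(1+x)|\le\prod(1+s_i)$ [S, Chapter 3] gives
$$\operatorname{Re}h(z)\le kn^m\log(1+CR^d)+CR^d/w_n.$$
Take $R=n^{m+1}$, with $n$ running through the chosen sequence. The right side is then $O(n^m\log n)=o(R)$. Carathéodory's inequality $|h'(0)|\le2R^{-1}\max_{|z|=R}\operatorname{Re}h$ yields $h'(0)=0$. ∎

Let $T(A)$ be the vector space of continuous functionals $\tau$ on $A$ such that $\tau\otimes\operatorname{Tr}_m$ is rigid on $A\otimes J_m$ for all $m\geq0$. Let $F(A)$ be its algebraic dual. Then $F$ is a covariant functor, and $F(\mathbb C)=\mathbb C$ by Lemma 16.

**Proposition 17.** *$F$ is split exact and $J$-stable, but not diffotopy invariant.*

*Proof.* Let $\pi:D\to B$ have kernel $I$ and multiplicative section $\sigma$. For rigid $\tau$ on $I$, put $\tilde\tau(x)=\tau(x-\sigma\pi x)$. If $g\in1+zM_k(D)[z]$ is invertible, then $g\cdot(\sigma\pi g)^{-1}$ is an invertible element of $1+zM_k(I)[z]$. Its derivative at $0$ is $g'(0)-\sigma\pi g'(0)$. Hence $\tilde\tau$ is rigid.

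The same argument applies after tensoring the extension with $J_m$. So restriction to $I$ and $\sigma(B)$ is a bijection $T(D)\to T(I)\oplus T(B)$, and $F$ is split exact.

By definition, $\tau\mapsto\tau\otimes\operatorname{Tr}_1$ maps $T(A)$ to $T(A\otimes J)$, and it is a right inverse of $\theta^*$. Any $\tau'\in T(A\otimes J)$ vanishes on
$$[1\otimes e_{i1},a\otimes e_{1j}]=a\otimes e_{ij}-\delta_{ij}\,a\otimes e_{11}.$$
As finite matrices are dense in $J$, we get $\tau'=\theta^*\tau'\otimes\operatorname{Tr}_1$. Thus $F$ is $J$-stable.

Finally, $f\in\mathcal Z$ defines the element $\tau\mapsto\tau(f)$ of $F(\mathcal Z)$. Its image under $F(\mathrm{ev}_t)$ is $f(t)\in F(\mathbb C)$, which can differ at $t=0$ and $t=1$. ∎

Pairing idempotents with traces gives a natural map $K_0\to F$, where traces are extended to unitisations by $\tau(1)=0$. Let $F_0(A)\subset F(A)$ be the increasing union over $m$ of the images of
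$$K_0(A\otimes J_m)\to F(A\otimes J_m)\cong F(A).$$

**Proposition 18.** *$F_0$ is split exact, $J$-stable and diffotopy invariant. It satisfies $F_0(\mathbb C)\neq0$ and $F_0(\mathcal S(\mathbb R^n))=0$ for all $n\geq1$.*

*Proof.* The functors $K_0(\,\cdot\otimes J_m)$ and $F$ decompose compatibly on split extensions, so $F_0$ is split exact. Replacing $A$ by $A\otimes J$ only shifts $m$ by one, so $F_0$ is $J$-stable.

A smooth path of idempotents satisfies $\dot p=[[\dot p,p],p]$, so every continuous trace is constant along it. Applied to $\tau\otimes\operatorname{Tr}_m$, this proves diffotopy invariance. The class of $1$ is nonzero in $F_0(\mathbb C)$.

Let $p$ be an idempotent matrix over $(\mathcal S(\mathbb R^n)\otimes J_m)^+$ with scalar part $p_0$. The Schwartz function $f=(\mathrm{id}\otimes\operatorname{Tr}_m)(\operatorname{tr}(p-p_0))$ is constant, by the same observation, and so it is zero. The image of $[p]-[p_0]$ in $F(\mathcal S(\mathbb R^n))$ is $\tau\mapsto\tau(f)=0$. ∎

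This completes the proof of Theorem 15. The determinant also obstructs homotopy invariance of algebraic $K$-theory.

**Corollary 19.** *If (P) fails, and in particular for $J=\mathcal K$, the functor $K_0(\,\cdot\otimes J)$ is not diffotopy invariant.*

*Proof.* Let $A=z^2\mathbb C[z]$ with the finest locally convex topology. Choose $\phi\in\mathcal Z$ with $\phi(0)=0$ and $\phi(1)=1$. Then $z^n\mapsto z^n\otimes\phi^n$ is a diffotopy from the zero map to $\mathrm{id}_A$. It therefore suffices to show $K_0(A\otimes J)\neq0$.

Fix $w\in\mathcal W$. The coefficients $x_n\in J$ of an element of $A\otimes J$ satisfy $\sum c_n\|x_n\|_w<\infty$ for every positive sequence $(c_n)$. Thus only finitely many of them are nonzero, and the ring $I=z^2J[z]$ is a retract of $A\otimes J$.

Put $R=\mathbb C\oplus zJ[z]$ and consider the exact sequence
$$K_1(R)\to K_1(R/I)\to K_0(I).$$
For an invertible matrix $g_0+zg_1$ over $R/I$, the formula
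$$\chi(g_0+zg_1)=\operatorname{Tr}_1(\operatorname{tr}g_0^{-1}g_1)$$
defines a homomorphism $\chi:K_1(R/I)\to\mathbb C$. It vanishes on the image of $K_1(R)$, by Lemma 16 applied to $g(0)^{-1}g$. Since $\chi(1+ze_{11})=1$, the class of $1+ze_{11}$ has nonzero boundary in $K_0(I)$. ∎

## 7 Applications

1. **Stabilisation by Fréchet ideals.** Let $E$ be any split exact, $M_2$-stable functor, and let $\mathcal J$ be a Fréchet operator ideal. By [CoT, Proposition 5.1.3], the tensor product of operators defines a homomorphism $\mathcal L^1\otimes\mathcal J\to\mathcal J$. Its composite with $x\mapsto e_{11}\otimes x$ is conjugation by an isometry. By Proposition 4(2), $E(\,\cdot\otimes\mathcal J)$ is weakly $\mathcal L^1$-stable. It is therefore diffotopy invariant and satisfies Bott periodicity and the Thom isomorphism. In particular, the nilinvariance hypothesis in the diffotopy invariance theorem of [CoT] can be dropped.

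2. **Cycles of arbitrary finite summability.** By Corollary 8, a split exact functor which is $\mathcal L^p$-stable for a single $p\in[1,\infty)$ is acted on by all the finitely summable locally convex Kasparov modules of [G]. One stability hypothesis thus serves for manifolds of every dimension.

3. **The universal property of $kk^{\mathrm{alg}}$.** In Cuntz's $\mathcal K$-stable theory $kk^{\mathrm{alg}}$, the algebras $\mathbb C$ and $\mathcal S(\mathbb R^2)$ are isomorphic [Cu]. The functor $F_0$ for $J=\mathcal K$ distinguishes them. Hence $kk^{\mathrm{alg}}$ is not the universal split exact, diffotopy invariant, $\mathcal K$-stable functor. This confirms, for stabilisation by $\mathcal K$, the expectation stated at the end of [G]. We do not address the corresponding question for stabilisation by $\mathcal L^p$.
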